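# Hecke Curves and Isomorphisms of Moduli of Parabolic Principal Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the isomorphisms between moduli stacks of principal bundles with full flags at $n$ points of a curve of genus $g$. The result holds for all simple groups when $2g-2+n\ge 3$, and for groups of rank at least two when $(g,n)=(2,0)$. Every isomorphism, even one defined only outside codimension two, is composed of an isomorphism of marked curves, an isomorphism of Dynkin diagrams and Hecke transformations. For $g\geq 2$ the same follows for the moduli spaces of semistable bundles, up to central twists. The proof rests on a formula for the degree of a rational curve in the stack. This formula also shows that, for every simple group, the minimal rational curves on the moduli of principal bundles are the Hecke curves, with explicit exceptions in genus two and three.

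## Introduction

The aim of this paper is to determine all isomorphisms between moduli of parabolic principal bundles on curves. There are three evident ways to produce one: transport bundles along an isomorphism of marked curves, change the structure group by an isomorphism, or perform a Hecke modification at a marked point in the manner prescribed by the flag. We show that there are no others, apart from twisting by bundles for the centre.

Without marked points, the automorphisms were found by Kouvidakis and Pantev [KP] for vector bundles, by Biswas, Gómez and Muñoz [BGM] for symplectic bundles, and by Fringuelli [F] for all almost simple groups in genus at least four. The corresponding Torelli theorems are in [BH, F, ABGM]. For parabolic vector bundles with full flags, Alfaya and Gómez [AG] classified the isomorphisms in genus at least six, and rank two on the projective line is treated in [AFKM]. Fringuelli's introduction lists the cases of twisted moduli spaces, of parabolic $G$-bundles and of the moduli stack as further problems.

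Theorem 4.1 and Corollaries 5.1 and 5.3 address these three problems together, the second for full flags. They apply to every simple group, and the theorem applies in every genus, including zero and one. In particular, the moduli stack determines both the marked curve and the Lie algebra.

The arguments of [KP, BGM, F, AG] pass through the Hitchin fibration. We use rational curves instead, as Hwang and Ramanan [HR] did for vector bundles, and this requires settling a second question. Hwang [Hw] asked whether the Hecke curves of Narasimhan and Ramanan [NR] are exactly the rational curves of minimal degree through a general point of the moduli space. Sun [S] answered this for vector bundles, and Choe, Chung and Lee [CCL] treated symplectic and orthogonal bundles. Hecke curves exist for every simple group (see, for example, [WW]), and Theorem 2.6 answers the question in that generality.

Section 1 sets up the two kinds of curves we need: Hecke curves at unmarked points and root curves at marked points. Section 2 proves the degree formula and classifies free curves of low degree. Following Sun, we sort curves by the splitting type of the corresponding bundle on $X\times\mathbb P^1$.

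Section 3 shows that certain infinitesimal automorphisms occur only in codimension two. It uses the conormality of nilpotent Higgs fields, as in [G], and the device of multiplying by one-forms from [BD, §2.10].

The classification is carried out in Section 4. An isomorphism preserves Hecke curves, and its derivative along them identifies the two universal adjoint bundles. Recovering the adjoint bundle is also the decisive step in [BGM, F, AG]. The final section passes to moduli spaces and records the cases that remain open.

## 1. Hecke Modifications of Parabolic Bundles

### 1.1 Notation for Roots and Loop Groups

We work over $\mathbb C$. Let $G$ be a simple group of adjoint type and rank $l$, with Borel subgroup $B$, and let $\mathfrak g\supset\mathfrak b\supset\mathfrak n$ be the usual Lie algebras. We write $\theta$ for the highest root, $2\rho$ for the sum of the positive roots, $h^\vee$ for the dual Coxeter number and $\omega_i^\vee$ for the fundamental coweights.

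Let $Y\subset\mathbb P(\mathfrak g)$ be the orbit of the highest root line $[e_\theta]$. We use the following standard facts:

- $\dim Y=2h^\vee-3$ and $H^0(Y,\mathcal O(1))=\mathfrak g^*$;
- every nonzero adjoint orbit has dimension at least $2h^\vee-2$;
- $\operatorname{Hom}_G(\wedge^2\mathfrak g,\mathfrak g)$ is spanned by the bracket.

Let $I\subset G[[t]]$ be the Iwahori subgroup. Let $f_1,\dots,f_l$ be the negative simple root vectors and put $f_0=e_\theta/t$. Then $\operatorname{Lie}I+\mathbb Cf_i$ is the Lie algebra of a parahoric subgroup $P_i$, and $P_i/I\cong\mathbb P^1$. In $G((t))$ the group $G[[t]]$ is its own normalizer, while $\Omega:=N(I)/I\cong\pi_1(G)$ [IM].

Let $\mathrm{Gr}$ and $\mathrm{Fl}$ be the neutral components of $G((t))/G[[t]]$ and $G((t))/I$. The generator $\mathcal O(1)$ of $\operatorname{Pic}\mathrm{Gr}$ embeds $\mathrm{Gr}$ in the projective space of the basic representation. The group $\operatorname{Pic}\mathrm{Fl}$ has a basis $\mathcal L_0,\dots,\mathcal L_l$ of globally generated bundles dual to the curves $P_i/I$. The product $\bigotimes_{j\ne i}\mathcal L_j$ is pulled back from an ample bundle on the quotient by $P_i$. See [K] for these facts.

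**Lemma 1.1.** The curves of degree one through the base point of $\mathrm{Gr}$ are the closures of the curves $s\mapsto\exp(se/t)$, with $[e]\in Y$.

*Proof.* Let $v$ be the vacuum vector. For $[e]\in Y$ we have $\exp(se/t)v=v+s(e/t)v$, so these curves are lines.

Conversely, a line in $\mathrm{Gr}$ through $[v]$ is spanned by $v$ and a tangent vector $\xi v$, where $\xi=\sum_{k=1}^N\xi_kt^{-k}$ and $\xi_N\ne0$. Loop rotation degenerates $[\xi v]$ to the fixed point $[\xi_Nt^{-N}v]$ of $\mathrm{Gr}$.

The fixed points form the orbits $G\cdot t^\lambda$, with $\lambda$ in the coroot lattice. Normalize the invariant form by $(\theta^\vee,\theta^\vee)=2$. A point of $G\cdot t^\lambda$ is represented by a vector of energy $(\lambda,\lambda)/2$, which is extremal in an irreducible $\mathfrak g$-module with extremal weight $(\lambda,\cdot)$. Our vector has energy $N$ and lies in a copy of the adjoint representation. Hence $\lambda$ is conjugate to $\theta^\vee$, so $N=1$ and $[\xi_1]\in Y$. ∎

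### 1.2 Parabolic Bundles

Let $X$ be a smooth connected projective curve of genus $g$, with canonical bundle $K$. Let $D\subset X$ be a set of $n$ points, and put
$$\kappa:=2g-2+n.$$
We call $(X,D,G)$ *admissible* if $\kappa\ge3$, or if $(g,n)=(2,0)$ and $G\ne PGL_2$. **This is assumed throughout.**

A *parabolic bundle* is a $G$-bundle $E$ on $X$ with a reduction to $B$ at each point of $D$. Let $\mathcal B$ be a connected component of the stack of parabolic bundles. It is smooth.

Let $\mathcal A\subset\operatorname{ad}E$ be the sheaf of sections preserving the reductions. The infinitesimal automorphisms of $E$ are $H^0(\mathcal A)$, and its first-order deformations are $H^1(\mathcal A)$. The Killing form identifies $\mathcal A^*$ with the sheaf of sections of $(\operatorname{ad}E)(D)$ whose polar parts lie in $\mathfrak n$. A *Higgs field* is an element of $H^0(\mathcal A^*\otimes K)=H^1(\mathcal A)^*$.

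An open subset is *big* if its complement has codimension at least two.

### 1.3 Hecke Curves and Root Curves

A *modification* of $E$ at a point is a parabolic bundle together with an isomorphism to $E$ away from that point. After choosing a formal trivialization, the modifications are parametrized by $G((t))/G[[t]]$ at an unmarked point and by $G((t))/I$ at a marked point. These spaces carry universal families; see [LS], and [W, §1] for families in which the point moves.

A *Hecke curve* at $y\notin D$ is the map $\mathbb P^1\to\mathcal B$ given by a line through the base point of $\mathrm{Gr}$. By Lemma 1.1, the Hecke curves at $y$ through $E$ are parametrized by the points $\ell$ of $E_y(Y)=E_y\times^GY$.

For such an $\ell$, let $\mathcal A_\ell\subset\mathcal A(y)$ be the sheaf which agrees with $\mathcal A$ away from $y$ and is the Lie algebra of the stabilizer of the line at $y$. To describe it, take $\ell=[e_\theta]$ and grade $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$ by $\theta^\vee$. Then at $y$,
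$$\mathcal A_\ell=\prod_{2k+j\ge0}\mathfrak g_jt^k,\qquad \mathcal A_\ell^*=\prod_{2k+j\ge-1}\mathfrak g_jt^k.\tag{1.2}$$

Now let $a=(x,i)$ with $x\in D$ and $0\le i\le l$. The *root curves* of type $a$ are the families of modifications at $x$ parametrized by $P_i/I$. They are the fibres of a $\mathbb P^1$-bundle $\mathcal B\to\mathcal B_a$, where $\mathcal B_a$ is a smooth stack of parahoric torsors [He].

Let $\mathcal A_a\supset\mathcal A$ be the sheaf obtained by adjoining $f_i$ at $x$. It governs the deformations of a point of $\mathcal B_a$. The lines $\mathcal A_a/\mathcal A$ form the relative tangent bundle $L_a$ of $\mathcal B\to\mathcal B_a$. The connecting map $L_a\to H^1(\mathcal A)$ is injective wherever $H^0(\mathcal A_a)=0$.

### 1.4 Basic Isomorphisms

An element $\omega\in\Omega$ gives an $I$-fixed point of $G((t))/I$. It therefore defines a modification of every parabolic bundle at a given marked point, independently of the trivialization. This is the *Hecke transformation* by $\omega$, and it is an automorphism of the stack of all parabolic bundles.

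Borrowing the term from [AG], we call an isomorphism $\mathcal B\to\mathcal B'$ *basic* if it is induced by the following data:

- an isomorphism of marked curves $\sigma:(X,D)\to(X',D')$;
- an isomorphism $\tau$ of Dynkin diagrams, realized as an isomorphism $(G,B)\to(G',B')$;
- a Hecke transformation $\omega_x$ at each marked point.

## 2. Rational Curves of Low Degree

### 2.1 The Degree Formula

A curve $\gamma:\mathbb P^1\to\mathcal B$ is a family $\mathcal E$ of parabolic bundles on $X\times\mathbb P^1$. Let $p$ and $\pi$ be the projections to $X$ and $\mathbb P^1$, and write $(-1)$ for the twist by $\pi^*\mathcal O(-1)$. The anticanonical degree of $\gamma$ is
$$\deg\gamma=-\deg R\pi_*\mathcal A=-\chi(X\times\mathbb P^1,\mathcal A(-1)).$$

We call $\gamma$ *free* if $R^1\pi_*\mathcal A$ is globally generated, or equivalently if $H^2(\mathcal A(-1))=0$. For a curve in a smooth space étale over $\mathcal B$, these are the usual notions. In particular, a rational curve through a very general point of the moduli space of regularly stable bundles, and contained in that space, is free.

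By Grothendieck's theorem, the restriction of $\mathcal E$ to a general fibre of $p$ is induced from $\mathcal O(1)$ by a dominant coweight $\mu$. We call $\mu$ the *splitting type* of $\gamma$. Put
$$V:=p_*\mathcal A(-1)\otimes K(D),$$
and let $\mathcal T$ be the torsion subsheaf of $R^1p_*\mathcal A(-1)$. The sheaf $V$ is locally free of rank $\langle2\rho,\mu\rangle$.

**Proposition 2.1.** The curve $\gamma$ is free if and only if $H^0(X,V)=0$. In that case
$$\deg\gamma=\kappa\,\langle2\rho,\mu\rangle+2h^1(X,V)+\operatorname{length}\mathcal T.\tag{2.2}$$

*Proof.* Let $W=p_*\mathcal A(-1)$. There is an exact sequence
$$0\to\mathcal A^*\to\mathcal A(D)\to\bigoplus_{x\in D}\mathfrak b/\mathfrak n\otimes\mathcal O_{x\times\mathbb P^1}\to0 .$$
After twisting by $\mathcal O(-1)$, the last term has no cohomology. Hence $p_*\mathcal A^*(-1)=W(D)$.

By relative duality, $p_*\mathcal A^*(-1)$ is the dual of $R^1p_*\mathcal A(-1)$. Therefore
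$$R^1p_*\mathcal A(-1)/\mathcal T\cong W^*(-D)=V^*\otimes K.$$
This gives $H^2(\mathcal A(-1))=H^1(V^*\otimes K)=H^0(V)^*$, which is the first assertion. It also gives
$$\deg\gamma=-\chi(W)-\chi(V)+\operatorname{length}\mathcal T .$$
Finally, $\chi(W)=\chi(V)-\kappa\operatorname{rk}V$, and $\chi(V)=-h^1(V)$ when $\gamma$ is free. ∎

### 2.2 Curves of Trivial Splitting Type

Suppose that $\mu=0$. Then $V=0$, so $\gamma$ is free. The trivial bundle is an open point of the stack of $G$-bundles on $\mathbb P^1$, and its automorphism group is $G$. So away from $D$ and finitely many other *jumping points*, $\mathcal E$ is canonically the pullback of $E=\gamma(0)$.

Thus $\gamma$ lifts canonically to a product of copies of $\mathrm{Fl}$, one for each marked point, and of $\mathrm{Gr}$, one for each unmarked jumping point. The anticanonical bundle pulls back to $\mathcal O(2h^\vee)$ on $\mathrm{Gr}$ [KNR, LS]. On $\mathrm{Fl}$ it pulls back to $(\bigotimes\mathcal L_i)^2$, because along a root curve $\mathcal A_a$ is constant and $L_a=\mathcal O(2)$.

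Writing $d_y$ and $d_{x,i}$ for the degrees of $\mathcal O(1)$ and $\mathcal L_i$ on the lift, we get
$$\deg\gamma=2h^\vee\sum_{y\notin D}d_y+2\sum_{x\in D}\sum_{i=0}^l d_{x,i},\qquad d_y,\ d_{x,i}\ge0.\tag{2.3}$$

Hecke curves are therefore free of degree $2h^\vee$, and root curves are free of degree $2$. A Hecke curve determines its point $y$ and its line $\ell$.

**Proposition 2.4.** Suppose that $n\ge1$.

(a) The free curves of degree two are exactly the root curves.

(b) A nonconstant curve on which every $L_a$ has degree zero has degree at least $2h^\vee$, with equality exactly when it is a Hecke curve.

*Proof.* (a) Since $\kappa\ge3$, formula (2.2) forces $\mu=0$. In (2.3), a single $d_{x,i}$ is then equal to one and all other terms vanish. So the lift is contracted by the quotient of $\mathrm{Fl}$ by $P_i$, and it maps isomorphically onto a fibre.

(b) For $x\in D$, the $B$-bundle on $x\times\mathbb P^1$ has degree zero for every simple root. It is trivial because $H^1(\mathbb P^1,\mathcal O)=0$. Hence $\mu=0$, and the lift to $\mathrm{Fl}$ is constant at each marked point. Now apply (2.3). Conversely, every $L_a$ is trivial on a Hecke curve. ∎

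### 2.3 Minimal Curves in the Unmarked Case

The number $\langle2\rho,\omega_i^\vee\rangle$ is the coefficient of the $i$th simple root in $2\rho$. Its least value is as follows.

| | $A_l$ | $B_l$ | $C_l$, $l\ge3$ | $D_l$, $l\geq4$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
| least value | $l$ | $2l-1$ | $2l$ | $2l-2$ | 16 | 27 | 58 | 16 | 6 |
| $h^\vee$ | $l+1$ | $2l-1$ | $l+1$ | $2l-2$ | 12 | 18 | 30 | 9 | 4 |

The coefficients are $i(l+1-i)$ in type $A_l$ and $i(2l-i)$ in type $B_l$. In type $D_l$ they are $i(2l-i-1)$ for $i\le l-2$, and $l(l-1)/2$ at the last two nodes.

Suppose that $n=0$. For admissible data, it follows that the nonzero dominant solutions of $(g-1)\langle2\rho,\mu\rangle\le h^\vee$ are, up to diagram automorphisms:
$$\begin{array}{lll}
g=2,& A_l\ (l\ge2),&\mu=\omega_1^\vee;\\
g=2,& B_l\ (l\ge2)\text{ or }D_l\ (l\ge3),&\mu=\omega_1^\vee;\\
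g=3,& A_1,&\mu=\omega_1^\vee.
\end{array}\tag{2.5}$$
Here $D_3=A_3$. All these coweights are minuscule. The quantity $\kappa\langle2\rho,\mu\rangle$ equals $2h^\vee-2$ in the first line and $2h^\vee$ in the other two.

**Theorem 2.6.** Suppose that $n=0$, and let $\gamma$ be a nonconstant free curve of degree at most $2h^\vee$. Then either $\gamma$ is a Hecke curve, or $(g,G,\mu)$ occurs in (2.5) and $h^1(V)\le1$.

In particular, Hecke curves have the least degree among nonconstant free curves unless $g=2$ and $G$ is of type $A$. For $(g,G)$ not occurring in (2.5), they are the only free curves of that degree.

*Proof.* If $\mu=0$, apply (2.3). If $\mu\ne0$, apply (2.2). ∎

**Remark 2.7.** Each case of (2.5) occurs on a suitable component. Choose a line bundle $L$ on $X$ with $H^0(L^{-1})=H^1(L^{-1})=0$, and let $\mathcal E$ be induced from $L\boxtimes\mathcal O(1)$ by $\mu$. Then $V$ is a sum of copies of $L\otimes K$, and $\mathcal T=0$. So the curve is free of degree $\kappa\langle2\rho,\mu\rangle$. The last line of (2.5) is the exception already known for vector bundles of rank two.

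## 3. Infinitesimal Automorphisms

Consider a family of parabolic bundles over an irreducible variety. The codimension of its image in $\mathcal B$ is the corank of the Kodaira–Spencer map at a general point. We call a Higgs field *conormal* if it annihilates the image of this map.

**Lemma 3.1.** Suppose the family carries a reduction to a parabolic subgroup, with adjoint subbundle $\mathfrak p$. Then at a general point the Kodaira–Spencer map factors through $H^1(\mathcal A\cap\mathfrak p)$. Consequently, if the family carries a nilpotent Higgs field, that field is conormal at a general point.

*Proof.* After shrinking the base, the relative position of the reduction and the flags is constant. The two structures can then be trivialized simultaneously, étale locally. So the Kodaira–Spencer cocycle takes values in $\mathcal A\cap\mathfrak p$.

A nilpotent Higgs field lies in the nilradical $\mathfrak p^\perp$ of its Jacobson–Morozov parabolic at the generic point of the total space. This parabolic extends to a reduction after shrinking the base, and $\mathfrak p^\perp$ pairs to zero with the cocycle. ∎

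**Proposition 3.2.** The following loci have codimension at least two in $\mathcal B$:

(a) the bundles with a nontrivial automorphism;

(b) for each $a=(x,i)$, the bundles with $H^0(\mathcal A_a)\ne0$;

(c) for all but countably many $y\notin D$, the bundles with $H^0(\mathcal A_\ell)\ne0$ for some $\ell\in E_y(Y)$.

*Proof.* Let $\mathcal P$ be $\mathcal A$, $\mathcal A_a$ or $\mathcal A_\ell$, respectively. Take an irreducible family carrying a nonzero section $\phi$ of $\mathcal P$, and in case (c) also the line $\ell$. The characteristic polynomial of $\operatorname{ad}\phi$ is constant on $X$. We argue at a general point of the family.

*Suppose first that $\phi$ is not nilpotent.* Let $\mathcal C\subset\mathcal P$ be the sum of the generalized eigensheaves for nonzero eigenvalues. It is a direct summand, of rank $m\ge2h^\vee-2$.

Since $\phi$ deforms along the family, the Kodaira–Spencer classes in $H^1(\mathcal P)$ are killed by $\operatorname{ad}\phi$. So they have no component in $H^1(\mathcal C)$, and the corank is at least $-\chi(\mathcal C)$.

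The Killing form gives an inclusion $\mathcal C\subset\mathcal C^*$. If its colength is $k$, then
$$-\chi(\mathcal C)=m(g-1)+k/2.$$
At a marked point where $\mathcal P=\mathcal A$, the quotient $\mathcal A^*/\mathcal A$ is filtered by the root spaces, each occurring once. Such a point contributes $m$ to $k$.

In case (a) the codimension is therefore at least $m\kappa/2\ge2$. In case (b) it is at least $m(\kappa-1)/2\ge2$.

In case (c), let $k_y$ be the contribution of $y$. The locus of pairs $(E,\ell)$ has codimension at least $(m\kappa+k_y)/2$. Forgetting $\ell$ loses at most $\dim Y\le m-1$, so the codimension in $\mathcal B$ is at least
$$1+\tfrac12m(\kappa-2)+\tfrac12k_y.$$
This exceeds one if $\kappa\ge3$. If $\kappa=2$, then $G\ne PGL_2$, so $\mathfrak g_1\oplus\mathfrak g_{-1}$ is nonzero and generates $\mathfrak g$. By (1.2), this space is $\mathcal A_\ell^*/\mathcal A_\ell$ at $y$. The section $\phi$ acts on it through a non-nilpotent element of $\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2$. The semisimple part of that element cannot centralize a generating set, so $k_y>0$. The bound again exceeds one.

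The same argument applies to a nontrivial automorphism of finite order. Take for $\mathcal C\subset\mathcal A$ the sum of its eigensheaves with eigenvalue different from one. Then $m\ge2$, and the codimension is at least $m\kappa/2\ge2$. A nontrivial automorphism group is either finite or has nonzero Lie algebra, so only nilpotent $\phi$ remain.

*Suppose that $\phi$ is nilpotent.* Let $D_0$ be $D$, $D-x$ or $D-y$ in the three cases. For $\varpi\in H^0(K(D_0))$, the product $\phi\varpi$ is a nilpotent Higgs field, and it is conormal by Lemma 3.1. So the codimension is at least $h^0(K(D_0))$. By admissibility this is at least two, except in case (c) with $g=2$ and $n\le1$, where it is at least one.

Consider this last case. By Lemma 3.1, a general bundle has no nonzero nilpotent Higgs field. So only countably many prime divisors of $\mathcal B$ carry one at their general point. If (c) failed for uncountably many $y$, one such divisor would occur for infinitely many $y$.

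At a very general point of this divisor, the conormal line would be spanned by $\phi_y\varpi_y$ for each of these $y$, where $0\neq\varpi_y\in H^0(K(-y))$. With finitely many exceptions, $\phi_y\varpi_y$ vanishes at the hyperelliptic conjugate of $y$. A nonzero Higgs field would then have infinitely many zeros, which is impossible. ∎

## 4. Classification of Isomorphisms

### 4.1 Statement and Outline

To treat all isogeny types at once, we allow finite covers. Call a morphism $q:\mathcal N\to\mathcal B$ *big étale* if it identifies $\mathcal N$ with a big open substack of a connected finite étale cover $\widetilde{\mathcal B}$ of $\mathcal B$.

**Theorem 4.1.** Let $(X,D,G)$ and $(X',D',G')$ be admissible, and let $q:\mathcal N\to\mathcal B$ and $q':\mathcal N\to\mathcal B'$ be big étale. Then $q'\cong\Phi\circ q$ for a basic isomorphism $\Phi:\mathcal B\to\mathcal B'$. The data $(\sigma,\tau,(\omega_x))$ defining $\Phi$ are unique.

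We first show that $q$ and $q'$ define the same Hecke curves in $\mathcal N$. We then recover, in turn, the curve, the bundle over an open part of the curve, and the structure at the remaining points. Primes denote objects attached to $q'$.

The stacks have affine diagonal, so by Hartogs' theorem we may replace $\mathcal N$ by a big open substack. By Proposition 3.2, we may thus assume that $\mathcal N$ is a smooth algebraic space on which all the groups $H^0(\mathcal A_a)$ and $H^0(\mathcal A'_{a'})$ vanish. The $L_a$ and $L'_{a'}$ are then line subbundles of $T\mathcal N$. Let $\mathcal E$ and $\mathcal E'$ be the two universal bundles over $\mathcal N$.

Let
$$\mathcal H=\mathcal E(Y)\longrightarrow\mathcal N\times(X\setminus D),$$
and let $\mathcal H_y$ be its fibre over $y$. A point $(\nu,y,\ell)$ of $\mathcal H$ defines a Hecke curve, which lifts uniquely to $\widetilde{\mathcal B}$ through $\nu$.

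For a general point of $\mathcal H$, this lift lies in $\mathcal N$. Indeed, the space of Hecke curves with two marked points has an involution exchanging the points, so both evaluation maps to $\widetilde{\mathcal B}$ are smooth. The preimage of $\widetilde{\mathcal B}\setminus\mathcal N$ thus has codimension at least two, and it cannot dominate the space of curves with one marked point. For the same reason, a general root curve of each type lies in $\mathcal N$.

### 4.2 An Invariance Principle

For $x\in X$, let $K_x$ be $I$ if $x\in D$ and $G[[t]]$ otherwise. The formal trivializations of $\mathcal E$ at $x$ form a $K_x$-torsor over $\mathcal N$. This torsor is canonically trivial along any Hecke curve at a point other than $x$.

**Lemma 4.2.** Let $K_x$ act on a variety $Z$ through a finite-dimensional quotient. Suppose that a rational section of the associated bundle over $\mathcal N$ is constant along general Hecke curves. Then it is the section defined by a $K_x$-fixed point of $Z$. In particular:

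(a) every rational map from $\mathcal N$ or $\mathcal H_y$ to an abelian variety is constant;

(b) for a representation $R$ of $G$ and $y\notin D$, every regular section of $\mathcal E_y(R)$ over $\mathcal N$ comes from $R^G$.

*Proof.* The section is an equivariant rational map to $Z$ from a connected smooth space of trivializations of finite order at $x$. The tangent space to this space is $H^1(\mathcal A^\flat)$, where $\mathcal A^\flat\subset\mathcal A$ agrees with $\mathcal A$ away from $x$.

The Hecke curve at $z$ with line $[e]$ has tangent vector the class of $e/t$. Its Serre pairing with $\psi\in H^0(\mathcal A^{\flat*}\otimes K)$ is the Killing product of $e$ and $\psi(z)$. If this vanishes for general $(z,[e])$, then $\psi=0$. So these tangent vectors span, and the map has zero differential. It is therefore constant, and by equivariance its value is a fixed point.

For (a), maps from rational varieties to abelian varieties are constant. This applies both to the fibres $Y$ and to the Hecke curves. For (b), a regular section of a trivial vector bundle on $\mathbb P^1$ is constant. ∎

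### 4.3 Invariance of Hecke Curves

Freeness and degree of a curve in $\mathcal N$ depend only on $T\mathcal N$, so they are the same for $q$ and $q'$.

**Proposition 4.3.** A general Hecke curve for $q$ is a Hecke curve for $q'$, and conversely. If $n\ge1$, then $n'\geq 1$ and the sets of subbundles $\{L_a\}$ and $\{L'_{a'}\}$ coincide.

*Proof.* Suppose that $n\ge1$. Then $\mathcal N$ contains free curves of degree two. If $n'$ were zero, (2.2) and (2.3) would show that every nonconstant free curve has degree at least four. Hence $n'\ge1$.

By Proposition 2.4(a), the root curves in $\mathcal N$ are the same for $q$ and $q'$. So each $L_a$ agrees generically, hence everywhere, with some $L'_{a'}$, and conversely. By Proposition 2.4(b), the Hecke curves in $\mathcal N$ are the curves of least positive degree among those on which all these subbundles have degree zero. This description is the same for $q$ and $q'$.

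By symmetry, it remains to treat $n=n'=0$. We may assume $h^\vee\le h'^\vee$. Theorem 2.6 applies, for $q'$, to a general Hecke curve for $q$. Suppose that this curve is not a Hecke curve for $q'$. Then its splitting type $\mu'$ is minuscule and $h^1(V')\le1$.

The Harder–Narasimhan reduction on the fibre of $X'\times\mathbb P^1$ over the generic point of $X'$ gives a reduction of $\mathcal E'_\nu$ to the parabolic $P$ of type $\mu'$. Let $\mathfrak u\subset\mathfrak p\subset\operatorname{ad}\mathcal E'_\nu$ be the associated subbundles. Evaluation at the point $\nu$ of the curve embeds $V'$ in $\mathfrak u\otimes K'$, and these have the same rank. By Serre duality,
$$\chi(\operatorname{ad}\mathcal E'_\nu/\mathfrak p)=-\chi(\mathfrak u\otimes K')\le-\chi(V')\le1.$$

Fix a general $y$. The line bundle $\det\mathfrak u$ defines a rational map $\mathcal H_y\dashrightarrow\operatorname{Pic}X'$, which is constant by Lemma 4.2(a). So a general bundle in $\mathcal B'$ has a reduction to $P$ with this fixed determinant.

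The map from the stack of $P$-bundles to $\operatorname{Pic}X'$ is smooth, since $H^1(\mathfrak p)\to H^1(\mathcal O)$ is surjective. The fibre in question therefore has dimension
$$\dim\mathcal B'+\chi(\operatorname{ad}\mathcal E'_\nu/\mathfrak p)-g'\le\dim\mathcal B'-1.$$
This fibre is representable over $\mathcal B'$, so it cannot dominate $\mathcal B'$. This is a contradiction.

Hence the curve is a Hecke curve for $q'$. It follows that $h^\vee=h'^\vee$, and the converse holds by symmetry. ∎

A pointed Hecke curve determines its point and its line. Proposition 4.3 thus gives a generic bijection between $\mathcal H$ and $\mathcal H'$ with constructible graph, that is, a birational map over $\mathcal N$,
$$\Psi:\mathcal H\dashrightarrow\mathcal H',\qquad(\nu,y,\ell)\mapsto(\nu,y',\ell').$$

### 4.4 Recovering the Curve

**Proposition 4.4.** There is an isomorphism $\sigma:X\to X'$ such that $y'=\sigma(y)$.

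*Proof.* It suffices to show that $y':\mathcal H_y\dashrightarrow X'$ is constant for general $y$. The same statement for $\Psi^{-1}$ then shows that the resulting map $X\dashrightarrow X'$ is birational. If $n=0$, then $g'\ge2$, and Lemma 4.2(a) applies.

Suppose that $n\ge1$. Fix $x\in D$, let $a=(x,i)$, and write $L_a=L'_{a'}$ with $a'=(x',i')$. Modifications at $x$ and $y$ commute. So a general Hecke curve $\gamma_0$ at $y$ moves in a family $\gamma_s$ of Hecke curves at $y$, each point of which travels along a root curve of type $a$. For $s$ near $0$ these curves lie in $\mathcal N$, and their velocity lies in $L'_{a'}$.

The composite of $\gamma_s$ with $\mathcal N\to\mathcal B'_{a'}$ therefore has zero velocity. It lands in the locus without infinitesimal automorphisms, where first-order deformations of a map are classified by their velocity fields. So the first-order deformation of the composite is trivial.

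The composite determines the $G'$-bundle on $(X'\setminus x')\times\mathbb P^1$. Hence it determines the divisor on $X'\setminus x'$ cut out by the determinant of the generically acyclic complex $Rp_*\operatorname{ad}\mathcal E'(-1)$. This divisor commutes with base change, and in our family it is a fixed positive multiple of the jumping point $y'(\gamma_s)$. So $y'$ has zero derivative along root curves of type $(x,i)$, for every $i$.

Now pass to the space of formal trivializations at $x$ over $\mathcal H_y$. The Lie algebra $\mathfrak g((t))$ acts on it by vector fields, and these span the tangent spaces because $X\setminus x$ is affine. The map $y'$ is annihilated by $\operatorname{Lie}I$ and by $f_0,\dots,f_l$. These generate $\mathfrak g((t))$, so $y'$ is constant. ∎

From now on we identify $X$ with $X'$ by $\sigma$. We do not yet know that $D=D'$.

### 4.5 Recovering the Bundle

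**Proposition 4.5.** There is a dense open set $X_0\subset X\setminus(D\cup D')$ and an isomorphism of Lie algebra bundles $\varphi:\operatorname{ad}\mathcal E\to\operatorname{ad}\mathcal E'$ over all of $\mathcal N\times X_0$.

*Proof.* Let $\mathcal L$ be the tautological line bundle on $\mathcal H$. Its fibre at $(\nu,y,[e])$ is the line spanned by $e/t$ in $(\operatorname{ad}\mathcal E_\nu)(y)|_y$.

A Hecke curve lifts to $\mathcal H_y$ by marking each of its points in turn. The tangent to this lift is the image of the connecting map
$$\mathcal L=\mathcal A_\ell/(\mathcal A\cap\mathcal A_\ell)\longrightarrow H^1(\mathcal A\cap\mathcal A_\ell)=T\mathcal H_y,$$
which is injective where $H^0(\mathcal A_\ell)=0$. By construction, $\Psi$ carries lifted Hecke curves to lifted Hecke curves. Its derivative therefore gives a rational homomorphism
$$\eta:\mathcal L\dashrightarrow\Psi^*\mathcal L'\subset(\operatorname{ad}\mathcal E')(y)|_y .$$
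The bundle on the right is pulled back from $\mathcal N\times X$, so it is defined independently of $\Psi$.

We claim that $\eta$ is regular on $\mathcal H_y$ for very general $y$. By Proposition 3.2(c), there is a big open set $\mathcal N_y\subset\mathcal N$ over which $\mathcal L'$ is a subbundle of $T\mathcal H'_y$. Since $\mathcal H'_y$ is proper over $\mathcal N$, the map $\Psi$ is a morphism on a big open subset of $\mathcal H_y|_{\mathcal N_y}$. On that subset, $d\Psi$ maps $\mathcal L$ regularly into $\Psi^*T\mathcal H'_y$. The image lies in the subbundle $\Psi^*\mathcal L'$ generically, hence everywhere. So $\eta$ is regular outside codimension two on $\mathcal H_y$, and the claim follows.

The polar divisor of $\eta$ is thus a finite union of fibres $\mathcal H_y$. Choose $X_0$ avoiding these points, and on which $K$ is trivial. Since $H^0(Y,\mathcal O(1))=\mathfrak g^*$, the homomorphism $\eta$ is the restriction of a linear map $\varphi:\operatorname{ad}\mathcal E\to\operatorname{ad}\mathcal E'$ over $\mathcal N\times X_0$. The same construction for $\Psi^{-1}$ gives its inverse, after shrinking $X_0$.

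For $y\in X_0$, the transported bracket $\varphi^{-1}[\varphi\,\cdot\,,\varphi\,\cdot\,]$ is a regular section over $\mathcal N$ of $\mathcal E_y(\operatorname{Hom}(\wedge^2\mathfrak g,\mathfrak g))$. By Lemma 4.2(b), it equals $c(y)[\,\cdot\,,\cdot\,]$ for some $c(y)\ne0$. The function $c$ is regular on $X_0$, and $\varphi/c$ is the required isomorphism. ∎

### 4.6 Proof of Theorem 4.1

Proposition 4.5 shows that $\mathfrak g\cong\mathfrak g'$. The class of $\varphi$ modulo inner automorphisms is a locally constant isomorphism of Dynkin diagrams. Since $\mathcal N\times X_0$ is connected, it is a single isomorphism $\tau$. We identify $G$ with $G'$ by $\tau$. Then $\varphi$ becomes an isomorphism of $G$-bundles over $\mathcal N\times X_0$.

Let $x\in X\setminus X_0$. Through $\varphi$, the parabolic bundle $\mathcal E'$ defines a section over $\mathcal N$ of the bundle with fibre $G((t))/K'_x$ associated to the $K_x$-torsor of formal trivializations of $\mathcal E$. Generically this section takes values in a finite-dimensional $K_x$-stable subvariety.

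Consider a curve that is a Hecke curve at $z\in X_0$ for both $q$ and $q'$. Away from $z$, both bundles are constant along it. The isomorphism $\varphi$ is constant along it as well, because $\mathbb P^1$ is complete and $G$ is affine. So Lemma 4.2 applies, and the section is given by a $K_x$-fixed point $uK'_x$. This holds generically, hence on all of $\mathcal N$, since $G((t))/K'_x$ is separated. We obtain
$$u^{-1}K_xu\subset K'_x.$$

No conjugate of $G[[t]]$ is contained in $I$, so $x\notin D$ implies $x\notin D'$. By symmetry $D=D'$, and $K_x=K'_x$. An inclusion between conjugate parahoric subgroups is an equality, so $u$ normalizes $K_x$.

If $x\notin D$, then $u\in G[[t]]$, and $\varphi$ extends across $x$. If $x\in D$, then $u$ defines an element $\omega_x\in\Omega$, and near $x$ the bundle $\mathcal E'$ is the Hecke transform of $\mathcal E$ by $\omega_x$. This proves that $q'\cong\Phi\circ q$ with $\Phi$ basic.

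It remains to prove uniqueness. A basic isomorphism carries Hecke curves at $y$ to Hecke curves at $\sigma(y)$, so $\sigma$ is determined. Two choices of the remaining data give, for each $y\notin D$, an automorphism of the Lie algebra bundle $\operatorname{ad}\mathcal E_y$ over $\mathcal N$. By Lemma 4.2(b) it is a scalar, hence the identity. So the two choices have the same $\tau$ and the same $\varphi$, and therefore the same $\omega_x$. ∎

## 5. Consequences for Stacks and Moduli Spaces

### 5.1 Moduli Stacks

Taking both covers to be trivial gives the following.

**Corollary 5.1.** For admissible data, every isomorphism between big open substacks of $\mathcal B$ and $\mathcal B'$ extends to a basic isomorphism $\mathcal B\to\mathcal B'$. The group of automorphisms of $\mathcal B$, up to isomorphism, is the stabilizer of this component in
$$\Omega^D\rtimes\big(\operatorname{Aut}(X,D)\times\operatorname{Out}G\big).$$

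### 5.2 Moduli Spaces

Fix rational weights $\xi_x$, for $x\in D$, in the open alcove. This means that $0<\alpha(\xi_x)<1$ for every positive root $\alpha$. The weights need not be generic.

For a reduction of $E$ to a maximal parabolic subgroup, put $\mathcal Q=\mathcal A/(\mathcal A\cap\mathfrak p)$. The bundle $E$ is stable if, for every such reduction,
$$\deg\mathcal Q+\sum_{x\in D}\sum_\alpha\{\alpha(\xi_x)\}>0.$$
Here $\alpha$ runs over the roots of $\mathfrak g/\mathfrak p$ at $x$, taken relative to the flag, and braces denote the fractional part. The semistable bundles have a normal projective moduli space [TW, BS].

Let $\widetilde{\mathcal B}\to\mathcal B$ be a connected finite étale cover. Let $M$ be the good moduli space of its semistable locus, which is finite over the moduli space for $G$.

Such covers give the moduli spaces for every almost simple group $H$ with adjoint group $G$, as well as their twisted forms, such as vector bundles with fixed determinant. In these cases $\widetilde{\mathcal B}$ is the stack of (twisted) parabolic $H$-bundles, rigidified along the centre $Z(H)$. It is a Galois cover with group $H^1(X,Z(H))$ [BLS].

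**Lemma 5.2.** Suppose that $g\ge2$, or that $G=PGL_r$ and the weights are equally spaced, meaning that $\alpha(\xi_x)=1/r$ for every simple root. Then $M$ has a big open subset which is big étale over $\mathcal B$.

*Proof.* By Lemma 3.1, a family with a reduction violating stability has codimension at least
$$-\chi(\mathcal Q)\ \ge\ (g-1)\operatorname{rk}\mathcal Q+\sum_{x\in D}\sum_\alpha\{\alpha(\xi_x)\}.$$

Suppose that $g\ge2$. If $n\ge1$, the double sum is positive, so the bound exceeds one. If $n=0$, admissibility gives $(g-1)\operatorname{rk}\mathcal Q\ge2$.

For equally spaced weights, take a subbundle of rank $k$. Each inner sum has the form $\sum_{i\in J,\,j\notin J}\{(j-i)/r\}$ with $J\subset\{1,\dots,r\}$ of size $k$, and this equals $k(r-k)/2$. The bound is then $\kappa\,k(r-k)/2$, which exceeds one by admissibility.

Together with Proposition 3.2(a), this shows that the stable bundles without automorphisms form a big open substack of $\mathcal B$. Its preimage $\mathcal N\subset\widetilde{\mathcal B}$ maps isomorphically onto an open subset of $M$, and is the full preimage of that subset.

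Suppose the complement in $M$ contained a prime divisor. As $M$ is normal, this divisor would be Cartier at its general point. Its preimage would contain a divisor of $\widetilde{\mathcal B}$ disjoint from $\mathcal N$, which is impossible. ∎

**Corollary 5.3.** Let $M$ and $M'$ be moduli spaces for admissible data, each satisfying the hypothesis of Lemma 5.2. Every isomorphism $M\to M'$ covers a unique basic isomorphism $\mathcal B\to\mathcal B'$. The same holds for every birational map that is an isomorphism in codimension one. If such a map exists, then $(X,D)\cong(X',D')$ and $\mathfrak g\cong\mathfrak g'$.

*Proof.* Choose a common big open subset of $M$ and $M'$ contained in the two subsets given by Lemma 5.2, and apply Theorem 4.1. ∎

For the moduli space of $H$-bundles or of a twisted form, this describes the group of birational self-maps that are isomorphisms in codimension one. It is an extension, by $H^1(X,Z(H))$, of the group of basic automorphisms of $\mathcal B$ that lift to $\widetilde{\mathcal B}$.

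For example, let $D=\emptyset$ and let $H$ be simply connected. Every basic automorphism then lifts and preserves semistability, so
$$\operatorname{Aut}M=H^1(X,Z(H))\rtimes(\operatorname{Aut}X\times\operatorname{Out}H).$$
This is Fringuelli's formula. It now holds for all $g\ge2$, except for $SL_2$ in genus two. There $M\cong\mathbb P^3$, and the formula fails.

**Remark 5.4.** Two restrictions remain. The first is numerical. Besides $PGL_2$ with $(g,n)=(2,0)$, we have not treated the hyperbolic types $(g,n)=(0,3)$, $(0,4)$, $(1,1)$ and $(1,2)$. In genus zero and one, Corollary 5.3 also needs weights for which the stable locus is big. Some restriction of this kind is necessary for moduli spaces: an example in rank three on a once-marked elliptic curve has automorphisms that are not basic [AKL].

The second restriction is to full flags. It enters in the proof of Proposition 2.1, where $\mathcal A(D)/\mathcal A^*$ is a trivial bundle on each marked fibre, and in the use of root curves to recognize Hecke curves. We make no claim about partial flags.

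## References

[ABGM] D. Alfaya, I. Biswas, T. L. Gómez, S. Mukhopadhyay, *Torelli theorem for moduli stacks of vector bundles and principal G-bundles*, arXiv:2310.07666.

[AG] D. Alfaya, T. L. Gómez, *Automorphism group of the moduli space of parabolic bundles over a curve*, arXiv:1905.12404.

[AKL] R. Alvarenga, I. Kaur, F. Loray, *Moduli of parabolic bundles on an elliptic curve*, arXiv:2605.25087.

[AFKM] C. Araujo, T. Fassarella, I. Kaur, A. Massarenti, *On automorphisms of moduli spaces of parabolic vector bundles*, arXiv:1902.04136.

[BS] V. Balaji, C. S. Seshadri, *Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface*, J. Algebraic Geom. 24 (2015).

[BLS] A. Beauville, Y. Laszlo, C. Sorger, *The Picard group of the moduli of G-bundles on a curve*, Compositio Math. 112 (1998).

[BD] A. Beilinson, V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.

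[BGM] I. Biswas, T. L. Gómez, V. Muñoz, *Automorphisms of moduli spaces of symplectic bundles*, Internat. J. Math. 23 (2012).

[BH] I. Biswas, N. Hoffmann, *A Torelli theorem for moduli spaces of principal bundles over a curve*, Ann. Inst. Fourier 62 (2012).

[CCL] I. Choe, K. Chung, S. Lee, *Minimal rational curves on the moduli spaces of symplectic and orthogonal bundles*, J. London Math. Soc. 105 (2022).

[F] R. Fringuelli, *Automorphisms of moduli spaces of principal bundles over a smooth curve*, arXiv:2112.08750.

[G] V. Ginzburg, *The global nilpotent variety is Lagrangian*, Duke Math. J. 109 (2001).

[He] J. Heinloth, *Uniformization of $\mathcal G$-bundles*, Math. Ann. 347 (2010).

[Hw] J.-M. Hwang, *Hecke curves on the moduli space of vector bundles over an algebraic curve*, in Algebraic Geometry in East Asia (Kyoto, 2001), World Scientific, 2002.

[HR] J.-M. Hwang, S. Ramanan, *Hecke curves and Hitchin discriminant*, Ann. Sci. École Norm. Sup. 37 (2004).

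[IM] N. Iwahori, H. Matsumoto, *On some Bruhat decomposition and the structure of the Hecke rings of p-adic Chevalley groups*, Publ. Math. IHÉS 25 (1965).

[KP] A. Kouvidakis, T. Pantev, *The automorphism group of the moduli space of semistable vector bundles*, Math. Ann. 302 (1995).

[K] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.

[KNR] S. Kumar, M. S. Narasimhan, A. Ramanathan, *Infinite Grassmannians and moduli spaces of G-bundles*, Math. Ann. 300 (1994).

[LS] Y. Laszlo, C. Sorger, *The line bundles on the moduli of parabolic G-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. 30 (1997).

[NR] M. S. Narasimhan, S. Ramanan, *Geometry of Hecke cycles I*, in C. P. Ramanujam, a Tribute, Springer, 1978.

[S] X. Sun, *Minimal rational curves on moduli spaces of stable bundles*, Math. Ann. 331 (2005).

[TW] C. Teleman, C. Woodward, *Parabolic bundles, products of conjugacy classes and Gromov–Witten invariants*, Ann. Inst. Fourier 53 (2003).

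[WW] J. Wang, X. Wen, *Stability of representation cohomology sheaves on moduli spaces of bundles*, arXiv:2610.01481.

[W] M. L. Wong, *Hecke modifications, wonderful compactifications and moduli of principal bundles*, arXiv preprint, 2010.
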